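\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem,esint}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\title{Continuity of minimizers in vectorial total variation denoising:\\ the critical dimension is four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine in which dimensions total variation denoising of vector-valued signals can create a discontinuity. The total variation may be defined by any elliptic matrix norm, such as the Frobenius norm of the color Rudin--Osher--Fatemi model. In dimensions up to three, we show that at every point the oscillation of the minimizer is at most a constant times that of the datum. Local boundedness and continuity are therefore preserved. We also show that H\"older continuous data have H\"older continuous minimizers. In dimension four all of this fails: we construct a smooth elliptic norm and a smooth datum with three channels whose minimizer is unbounded.
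\end{abstract}

\section{Introduction}

In the model of Rudin, Osher and Fatemi~\cite{ROF}, a noisy signal $f\colon\Omega\subset\bR^m\to\bR^n$ is replaced by the solution of
\begin{equation}\label{eq:ROF}
\min_u \int_\Omega \varrho(Du)+\frac12\int_\Omega|u-f|^2,
\end{equation}
where $\varrho$ is a norm on $\bR^{n\times m}$, most often the Euclidean (Frobenius) one. The model is designed to keep the discontinuities of $f$, and one would like to know that it adds none of its own.

Caselles, Chambolle and Novaga~\cite{CCN07} proved for $n=1$ that the jump set of $u$ is contained in that of $f$ up to an $\mathcal H^{m-1}$-null set. Valkonen~\cite{Valkonen} found an argument that does not use level sets, and Chambolle and {\L}asica~\cite{CL} obtained this inclusion, with a bound on the jumps, for vectorial signals and a wide class of regularizers. These theorems leave room for point singularities and for other discontinuities on small sets.

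For scalar signals, such discontinuities are known not to occur. With the Euclidean norm, local H\"older continuity is preserved if $m\le7$~\cite{CCN11}, and continuity~\cite{Mercier} and local Lipschitz continuity~\cite{Porretta} are preserved in all dimensions. On convex domains, uniform continuity is preserved for any norm~\cite{Mercier}. For data that are not Lipschitz, the proofs rest on level sets and comparison principles, which are unavailable when $n>1$. In the vectorial case there are local estimates for $m=1$~\cite{GL}, and regularity results for less degenerate substitutes of the total variation~\cite{BFMT}. For the Frobenius norm, Bernstein's method propagates Lipschitz bounds (see~\cite{GLM} for the flow), but it requires differentiating the datum. The concluding section of~\cite{CL} singles out continuity as a property which the method of inner variations does not seem to reach. As far as we know, it was not known whether a continuous planar color image has a continuous minimizer.

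Here we settle the continuity question for the class of \emph{elliptic} norms, those whose square is strongly convex with Lipschitz gradient. If $m\le3$, then for every $n$ and every such norm
\[
\osc u(x)\le C\osc f(x)\qquad\text{at \emph{every} point }x\in\Omega ,
\]
and H\"older continuous data give H\"older continuous minimizers (Theorem~\ref{thm:main}). The datum need not have bounded variation, and the local boundedness of $u$ is part of the conclusion. If $m\ge4$, a smooth datum can have a discontinuous, and even unbounded, minimizer (Theorem~\ref{thm:counter}). So regularity of the norm, which gives jump inclusion for bounded minimizers in every dimension~\cite{CL}, gives continuity exactly for $m\le3$.

The idea can be seen on a smooth solution of $u-\Div Z=f$, $Z=D\varrho(Du)$, with $f$ constant and $Du\ne0$. Let $P=Du/|Du|$. Differentiating the equation and testing with $\eta^2Du$ gives
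\begin{equation}\label{eq:formal}
\int\eta^2\big(|DP|^2+|Du|\big)|Du|\le C\int|\nabla\eta|^2|Du| .
\end{equation}
Near a bounded discontinuity in $\bR^3$, the measure $|Du|$ grows like the area of a surface. A logarithmic cut-off, as in the theory of stable minimal surfaces~\cite{FCS}, then makes the total curvature $\int|DP|^2|Du|$ small. A surface with small total curvature cannot end, by Simon's monotonicity formula~\cite{Simon}. We therefore expect a steep transition of $u$ of width $s$ to extend sideways to a distance of order $\sqrt s$ or more. At that distance the second term in~\eqref{eq:formal}, which comes from the fidelity, rules it out. For rough data one must use finite differences, and control the errors accumulated over the $|\log s|$ scales between $s$ and $\sqrt s$. We do this by averaging over the choice of $s$. The restriction $m\le3$ is the case $p=1$ of the condition $m\le p+2$ familiar from systems with $p$-growth, cf.~\cite{Campanato}, although here continuity is false without the fidelity term.

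The results are stated in Section~\ref{sec:main}. Section~\ref{sec:estimates} contains the finite difference version of~\eqref{eq:formal} and a monotonicity formula for arbitrary $BV$ maps. In Section~\ref{sec:density} we bound the $(m-1)$-dimensional density of $|Du|$ and deduce H\"older continuity. In Section~\ref{sec:osc} we pass from the density to the oscillation, with no maximum principle. Singular minimizers are constructed in Section~\ref{sec:counter}.

\section{Preliminaries}

\subsection{General notation}
For vectors and matrices, $|A|$ and $A\cdot B$ are the Euclidean norm and scalar product. The columns of $A$ are $A_j$, and $\hat x=x/|x|$. The mean of $v$ on $U$ is $v_U$. We set
\[
\osc(v,U)=\operatorname*{ess\,sup}_{y,y'\in U}|v(y)-v(y')|,\qquad \osc v(x)=\lim_{r\to0}\osc(v,B_r(x))\in[0,\infty].
\]
For $BV$ functions we refer to~\cite{AFP}. If $U\subset\bR^3$ is open and convex, lies in a ball of radius $r$ and contains one of radius $r/100$, the Sobolev--Poincar\'e inequality gives
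\begin{equation}\label{eq:poincare}
\|v-v_U\|_{L^{3/2}(U)}\le C|Dv|(U),\qquad \fint_U|v-v_U|\le Cr^{-2}|Dv|(U).
\end{equation}

\subsection{Elliptic norms}
Let $\varrho$ be an elliptic norm on $\bR^{n\times m}$ and $\cB$ the unit ball of the dual norm. For $W\in\cB$ put $d(A,W)=\varrho(A)-W\cdot A\ge0$. If $|A|=|A'|=1$, then
\begin{equation}\label{eq:elliptic}
|W-D\varrho(A)|^2\le C\,d(A,W),\qquad |A-A'|\le C|D\varrho(A)-D\varrho(A')|,
\end{equation}
with $C=C(\varrho)$. For the first inequality, take $Q$ to be a small fixed multiple of $W-D\varrho(A)$ in
\[
W\cdot(A+Q)\le\varrho(A+Q)\le\varrho(A)+D\varrho(A)\cdot Q+C|Q|^2\qquad(|Q|\le\tfrac12).
\]
The second holds because $D\varrho(A)=\frac12D(\varrho^2)(A/\varrho(A))$ and $D(\varrho^2)$ is strongly monotone. Together they give
\begin{equation}\label{eq:elliptic2}
|A-A'|^2\le C\big(d(A,W)+d(A',W)\big).
\end{equation}

\subsection{Averages of the derivative}\label{sec:averages}
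Let $u\in BV(\bR^3)^n$ be nonzero with compact support. Write $\mu=|Du|$ and $Du=P\mu$, with $P$ Borel and $|P|=1$. We use the radial kernels
\[
k(z)=\frac{e^{-|z|}}{4\pi|z|^2},\qquad K(z)=\frac{e^{-|z|}}{(1+|z|)^2},\qquad k_s=s^{-3}k(\cdot/s),\qquad K_s=s^{-3}K(\cdot/s),
\]
and also regard $K$ as a function of $|z|$. Then $\int k=1$, $K\le-K'\le3K$, $K\le4\pi k$, and $k\le K$ outside $B_1$. For a scale $s>0$ define
\begin{gather*}
w=K_s*\mu,\qquad \theta_s=sw,\qquad \bar P=\frac{K_s*Du}{w},\qquad V=1-|\bar P|^2,\\
q(x,y)=\frac1{w(y)}\int K_s(y-x')|P(x')-P(x)|^2\dd\mu(x'),\qquad g(x)=\frac{q(x,x)^{1/2}}{s}.
\end{gather*}
Thus $\theta_s(y)\ge c\,s^{-2}\mu(B_s(y))$ is a smoothed two-dimensional density, and $g\le 2/s$ stands in for $|DP|$. Since $\mu$ has no atoms, $w$ and $\bar P$ are $C^1$. Expanding the square, we get
\begin{gather}
q(x,y)=|P(x)-\bar P(y)|^2+V(y)=2-2P(x)\cdot\bar P(y),\label{eq:q}\\
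\int K_s(x-y)q(x,y)\dd\mu(x)=2w(y)V(y).\label{eq:qV}
\end{gather}
From $|\nabla K|\le3K$ we have
\begin{equation}\label{eq:harnack}
s|\nabla\theta_s|\le3\theta_s,\qquad q(x,y')\le e^{6|y-y'|/s}q(x,y).
\end{equation}
As $K_s*Du$ is a gradient, we also have, with $Q=P(x)-P(x')$,
\begin{equation}\label{eq:curl}
P_j(x)\partial_iw(y)-P_i(x)\partial_jw(y)=\int\big(Q_j\,\partial_iK_s(y-x')-Q_i\,\partial_jK_s(y-x')\big)\dd\mu(x').
\end{equation}
The radial part of $Du$, seen from $y$, is measured by $b_s(y)\in[0,1]$ and $\sigma_s(y)$, where, with $z=(x-y)/s$,
\[
\theta_s(y)b_s(y)=\frac1{s^2}\int K(z)|P(x)\hat z|^2\dd\mu(x),\qquad \sigma_s(y)=\frac1{s^2}\int|z|K(z)|P(x)\hat z|^2\dd\mu(x).
\]

Finally, given $s$ and a \emph{center}, which we take as the origin, we put for $\kappa\in[0,1]$ and $r\ge s$
\[
M_\kappa(r)=\frac1{r^2}\int K(x/r)\,\theta_s^\kappa\dd\mu,\qquad E_\kappa(r)=\int e^{-|x|/r}g^2\,\theta_s^\kappa\dd\mu .
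\]
Note that $M_0(r)=\theta_r(0)$, that $r^2M_\kappa(r)$ is nondecreasing, and that
\begin{equation}\label{eq:lower}
\theta_s(0)^{1+\kappa}\le CM_\kappa(s).
\end{equation}
To see this, let $s^2m_i$ be the measure of the cube $s(i+[0,1[^3)$, $i\in\mathbb Z^3$. On this cube $\theta_s\ge c\,m_i$. Hence $M_\kappa(s)\ge c\sum K(i)m_i^{1+\kappa}$, while $\theta_s(0)\le C\sum K(i)m_i$, and Jensen's inequality applies.

\section{Setting and main results}\label{sec:main}

Let $\Omega\subset\bR^m$ be bounded and open and let $f\in L^2(\Omega)^n$. We consider
\[
\cE(v)=\cR(v)+\int_\Omega\psi(v-f),\qquad \cR(v)=\int_\Omega\varrho(Dv)=\sup\Big\{-\int_\Omega v\cdot\Div\varphi:\ \varphi\in C_c^\infty(\Omega;\cB)\Big\},
\]
under the assumptions
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\varrho$ is a norm on $\bR^{n\times m}$, and $\varrho^2$ is strongly convex with Lipschitz gradient;
\item\label{H2} $\psi\in C^2(\bR^n)$ and $\lambda I\le D^2\psi\le\Lambda I$, with $0<\lambda\le\Lambda$.
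\end{enumerate}
Then $\cE$ has a unique minimizer $u\in L^2(\Omega)^n\cap BV(\Omega)^n$.

\begin{thm}\label{thm:main}
Let $m\le3$, $n\ge1$, and assume \ref{H1} and \ref{H2}. There are $C=C(\varrho,\Lambda/\lambda)$ and $\gamma=\gamma(\varrho)>0$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\osc u(x)\le C\osc f(x)$ for every $x\in\Omega$. In particular, on any open subset where $f$ is locally bounded, or continuous, so is $u$.
\item If $f\in C^{0,\beta}_{loc}(\Omega')^n$ for an open set $\Omega'\subset\Omega$ and $0<\beta\le1$, then $u\in C^{0,\gamma\beta}_{loc}(\Omega')^n$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:counter}
Let either $(m,n)=(4,3)$ and $-\frac12<\alpha<1$, or $(m,n)=(3,5)$ and $0<\alpha<1$. There exist an elliptic norm $\varrho$, smooth away from $0$, and $f\in C_c^\infty(B_1)^n$, vanishing near $0$, such that the solution of~\eqref{eq:ROF} in $\Omega=B_1$ satisfies
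\[
u(x)=(c+o(1))\,|x|^\alpha\,Y(\hat x)\qquad\text{as }x\to0,
\]
where $c>0$ and $Y\colon\bS^{m-1}\to\bS^{n-1}$ is smooth and nonconstant.
\end{thm}

For $m=4$ the minimizer is bounded and discontinuous if $\alpha=0$, and unbounded if $\alpha<0$. The case $m=3$ shows that $\gamma$ must depend on the norm. One can always add dummy variables: if $f$ is extended to $\Omega\times{]0,1[^l}$ independently of the new variables, and $\varrho$ is replaced by the elliptic norm $(\varrho(A')^2+|A''|^2)^{1/2}$, then by slicing the new minimizer is the extension of $u$. So Theorem~\ref{thm:main} fails for all $m\ge4$, and it suffices to prove it for $m=3$.

The proof of Theorem~\ref{thm:main} occupies the next three sections. It uses minimality only through the Euler--Lagrange equation, which we now recall. Let $H=D\psi(u-f)\in L^2$. Since $-H\in\partial\cR(u)$ and $\cR$ is a support function, $\cR(u)=-\int H\cdot u$ and $H$ is the $L^2$ limit of $\Div\varphi_j$ for some $\varphi_j\in C_c^\infty(\Omega;\cB)$. The mass of the nonnegative measures $\varrho(Du)-\varphi_j\cdot Du$ then tends to $0$. A weak-$*$ limit point $Z$ of $(\varphi_j)$, which we take Borel with values in $\cB$, therefore satisfies
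\begin{equation}\label{eq:EL}
\Div Z=H,\qquad \int\eta\,\varrho(Du)=-\int(u-a)\cdot(\eta H+Z\nabla\eta)\quad\text{for }\eta\in C_c^1(\Omega),\ a\in\bR^n.
\end{equation}

From now on $m=3$. Fix $x_0$ with $\osc f(x_0)<\infty$, and a ball $B$ centered at $x_0$ such that $f$ is bounded on the concentric ball $4B\Subset\Omega$. Multiply $u$ and $Z$ by a smooth cut-off with values in $[0,1]$, equal to $1$ on $3B$ and supported in $4B$, and redefine $H=\Div Z\in L^2(\bR^3)^n$. Then~\eqref{eq:EL} and $H=D\psi(u-f)$ still hold in $3B$. If the new $u$ vanishes there is nothing to prove, and otherwise Section~\ref{sec:averages} applies to it.

Constants $C,c$ depend only on $\varrho,\lambda,\Lambda$. A dilation of $\Omega$ multiplies $\psi$ by a constant, so we may suppose $\lambda=1$. Constants $C_*$, and the meaning of ``small'', may also depend on $u,f,B$ and on previously fixed parameters, but not on the center or the scale. We write $O(s^\infty)$ for a quantity bounded by $C_*(j)s^j$ for all $j$. The trivial bound $\theta_s\le C_*s^{-2}$ is used to discard exponential tails.

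\section{Curvature and monotonicity estimates}\label{sec:estimates}

Let $\kappa_0=\kappa_0(\varrho)\in{]0,\frac18]}$ be the constant fixed in the next proof, and $N_0=4/\kappa_0$. For small $s$, we say that $R$ is \emph{admissible} for $s$ at a center $0\in2B$ if
\begin{equation}\label{eq:adm}
N_0s\le R\le s^{1/4},\qquad R^2\osc(f,B_{s^{1/5}})\le s .
\end{equation}
We write $\Delta_zv=v(\cdot+z)-v$ and abbreviate $d(x,y)=d(P(x),Z(y))$.

\begin{lemma}\label{lem:cacc}
Let $R$ be admissible, $r\ge s$, $0\le\kappa\le\kappa_0$, $0\le\delta\le\kappa_0/2$, and $\ell(x)=\frac{\delta}{r+|x|}+\frac2R$. Let $\zeta$ be Lipschitz, with $0<\zeta\le e^{-|x|/R}$ and $|\nabla\zeta|\le\ell\zeta$. Put $\phi=\zeta\theta_s^\kappa$ and
\[
\cD=\iint k_s(x-y)\big(\phi(x)+\phi(y)\big)d(x,y)\dd y\dd\mu(x).
\]
Then
\begin{gather}
s^2\int\phi g^2\dd\mu+\int\phi\,wV\dd y\le C\cD,\label{eq:cacc1}\\
\cD+\iint k_s(z)\phi(y)|\Delta_zu(y)|^2\dd y\dd z\le Cs^2\int\ell^2\phi\dd\mu+O(s^\infty).\label{eq:cacc2}
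\end{gather}
\end{lemma}

\begin{proof}
We have $s\ell\le\kappa_0$, so by~\eqref{eq:harnack}
\begin{equation}\label{eq:phi}
s|\nabla\phi|\le4\kappa_0\phi,\qquad \phi(y)\le e^{|x-y|/(2s)}\phi(x),\qquad \ell(y)\le(1+|x-y|/s)\,\ell(x).
\end{equation}
Until $\kappa_0$ is fixed, the constants $C$ depend only on $\varrho$.

\emph{Step 1: proof of~\eqref{eq:cacc1}.} By~\eqref{eq:qV} and~\eqref{eq:elliptic2} with $W=Z(y)$, we have $w(y)V(y)\le C\int K_s(x-y)d(x,y)\dd\mu(x)$. Hence
\[
\iint K_s(x-y)\phi(y)q(x,y)\dd y\dd\mu(x)=2\int\phi\,wV\le C\cD .
\]
On $B_s(x)$ the function $\phi\,q(x,\cdot)$ is comparable to its value $s^2\phi(x)g(x)^2$ at $x$. This proves~\eqref{eq:cacc1}. Since $k$ is integrable and $k\le K$ outside $B_1$, it also gives
\begin{equation}\label{eq:kq}
\iint k_s(x-y)\phi(y)q(x,y)\dd y\dd\mu(x)\le C\cD .
\end{equation}

\emph{Step 2: testing the equation.} Let $u_j$ be mollifications of $u$, so that $u_j\to u$ in $L^2$ and $\varrho(Du_j)\to\varrho(Du)$ weakly as measures. The functions $d_j=d(Du_j,Z)\ge0$ are bounded in $L^1(\bR^3)$, and tend to $0$ in $L^1_{loc}(3B)$ by~\eqref{eq:EL}. Pointwise,
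\[
(\Delta_zZ\cdot D\Delta_zu_j)(y)=d\big(Du_j(y),Z(y+z)\big)+d\big(Du_j(y+z),Z(y)\big)-d_j(y)-d_j(y+z).
\]
Integrate this against $k_s(z)\phi(y)$. The first two terms give
\[
\int(\phi+k_s*\phi)\varrho(Du_j)-\int\big(\phi\,(k_s*Z)+k_s*(\phi Z)\big)\cdot Du_j ,
\]
which tends to $\cD$ because the coefficients are continuous. The last two contribute $O(s^\infty)$ in the limit, because $k_s*\phi\le2\phi=O(s^\infty)$ outside $\frac52B$. Integrating the left-hand side by parts, we obtain
\begin{equation}\label{eq:tested}
\cD+\iint k_s\,\phi\,\Delta_zH\cdot\Delta_zu\le|\mathcal J|+O(s^\infty),\qquad \mathcal J=\iint k_s\,\Delta_zu\cdot(\Delta_zZ\,\nabla\phi).
\end{equation}

\emph{Step 3: the term $\mathcal J$.} As a measure, $\Delta_zu$ is the average over $0<\tau<1$ of the translates of $(Pz)\mu$ by $-\tau z$. Use polar coordinates $z=s(t+t')\nu$, with $\tau=t/(t+t')$. For bounded Borel $G$ we find
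\begin{equation}\label{eq:lines}
\iint k_s(z)\,\Delta_zu(y)\cdot G(y,y+z)\dd y\dd z=s\,\big\langle P(x)\nu\cdot G(y,y')\big\rangle,
\end{equation}
where on the right $y=x-st\nu$, $y'=x+st'\nu$, and
\[
\langle\,\cdot\,\rangle=\int\fint_{\bS^2}\int_0^\infty\!\!\int_0^\infty(\,\cdot\,)\,e^{-t-t'}\dd t\dd t'\dd\nu\dd\mu(x).
\]
For fixed $x$, each of $y$ and $y'$ has density $k_s(\cdot-x)$. This is the reason for the choice of $k$.

Write $P=P(x)$, $d=d(x,y)$, $d'=d(x,y')$, $W=Z(y')-Z(y)$ and $\xi=\nabla\phi(y)$. Then $P\cdot W=d-d'$, and $|W|^2\le C(d+d')$ by~\eqref{eq:elliptic}. Moreover,
\[
P\nu\cdot W\xi=(\nu\cdot\xi)\,P\cdot W+\sum_{i,j}\nu_i\,W_j\cdot(\xi_jP_i-\xi_iP_j).
\]
Since $\xi=\phi\,(\nabla\zeta/\zeta+\kappa\nabla w/w)$, identity~\eqref{eq:curl} gives
\[
s|\xi_jP_i-\xi_iP_j|\le C\phi(y)\big(s\ell(y)+\kappa_0\,q(x,y)^{1/2}\big).
\]
By Young's inequality, therefore,
\[
|\mathcal J|\le C\kappa_0\big\langle\phi(y)\,(d+d'+q(x,y))\big\rangle+C\kappa_0^{-1}s^2\big\langle\phi(y)\ell(y)^2\big\rangle .
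\]
Here $\langle\phi(y)d\rangle\le\cD$, and $\langle\phi(y)d'\rangle\le\langle e^{t/2}\phi(x)d'\rangle\le2\cD$. The term with $q$ is bounded by~\eqref{eq:kq}, and the last term by~\eqref{eq:phi}. Fixing $\kappa_0$ small, we arrive at
\[
|\mathcal J|\le\tfrac12\cD+Cs^2\int\ell^2\phi\dd\mu.
\]

\emph{Step 4: the fidelity.} If $|y|,|z|<\frac12s^{1/5}$, then \ref{H2} and~\eqref{eq:adm} give, almost everywhere,
\[
\Delta_zH\cdot\Delta_zu\ge\lambda|\Delta_zu|^2-\Lambda sR^{-2}|\Delta_zu| .
\]
The remaining pairs $(y,z)$ contribute $O(s^\infty)$, because $u,H\in L^2$ and $R\le s^{1/4}$. By~\eqref{eq:lines}, $\iint k_s\phi|\Delta_zu|\le s\langle\phi(y)\rangle\le2s\int\phi\dd\mu$. As $R^{-1}\le\ell$ and $\cD<\infty$, \eqref{eq:cacc2} follows from~\eqref{eq:tested}.
\end{proof}

We use the lemma through the following three consequences. Set
\begin{equation}\label{eq:excess}
\eps(s)=\min_{|A|=1}\fint_{B_s}|Z-D\varrho(A)|^2 .
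\end{equation}

\begin{cor}\label{cor:cacc}
Let $R$ be admissible, $s\le r\le R/N_0$ and $0\le\kappa\le\kappa_0$. Up to errors $O(s^\infty)$,
\begin{align}
E_\kappa(r)&\le C\big(\log(R/r)\big)^{-1/2}\max_{[r,R]}M_\kappa,\label{eq:E}\\
\theta_s(0)\,\eps(s)&\le C\big(\log(R/s)\big)^{-1/2}\max_{[s,R]}M_0,\label{eq:eps}\\
M_1(R)&\le C\,sR^{-2}\,\theta_{2R}(0)\Big(1+s\sup_{|x|\le s^{1/5}}\theta_s(x)\Big).\label{eq:fid}
\end{align}
\end{cor}

\begin{proof}
Let $L=\log(R/r)\ge1$, $\delta=\frac12\kappa_0L^{-1/2}$, and $\zeta=(1+|x|/r)^{-\delta}e^{-2|x|/R}\ge e^{-|x|/r}$. Let $t=2^ir\le R$. On $B_t\setminus B_{t/2}$ if $i\ge1$, and on $B_r$ if $i=0$, we have $\ell^2\zeta\le C(\delta^2t^{-2}+R^{-2})2^{-i\delta}$. For $|x|\ge R/2$ we have $\ell^2\zeta\le CR^{-2}e^{-\delta L}K(x/R)$. Summing,
\[
\int\ell^2\phi\dd\mu\le C(\delta+e^{-\delta L})\max_{[r,R]}M_\kappa\le CL^{-1/2}\max_{[r,R]}M_\kappa .
\]
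This is the step that fails when $m>3$. Now~\eqref{eq:E} follows from Lemma~\ref{lem:cacc}. So does~\eqref{eq:eps}, since for $r=s$ and $\kappa=0$, by~\eqref{eq:elliptic},
\[
\cD\ge c\int K(x/s)\fint_{B_s}d(x,y)\dd y\dd\mu(x)\ge c\,s^2\theta_s(0)\eps(s).
\]

For~\eqref{eq:fid} take $\kappa=\delta=0$ and $\zeta=e^{-|x|/R}$, so that $\int\ell^2\phi\dd\mu\le C\theta_{2R}(0)$. Because $\int\nabla K_s=0$ and $s|\nabla K_s|\le Ck_s$,
\[
\theta_s^2=s^2|K_s*Du|^2+\theta_s^2V\le C\int k_s(z)|\Delta_zu|^2\dd z+s\theta_s\,wV .
\]
Also $\zeta\theta_s\le CK_s*(\zeta\theta_s)$ by~\eqref{eq:harnack}, whence $R^2M_1(R)\le\int\zeta\theta_s\dd\mu\le Cs^{-1}\int\zeta\theta_s^2\dd y$. We conclude by~\eqref{eq:cacc1} and~\eqref{eq:cacc2}.
\end{proof}

The next lemma replaces the monotonicity formula of~\cite{Simon}. It holds for every $u$ as in Section~\ref{sec:averages}. The factor $\sqrt{b_s}$ in its last term will be essential.

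\begin{lemma}\label{lem:mono}
For $0\le\kappa\le1$ and $r\ge s$,
\[
rM_\kappa'(r)\ge\int K(x/r)\left[\frac{|x|}{2r^3}|P\hat x|^2-C\Big(\frac{|x|}r+\frac{s^2}{r^2}\Big)g^2-C\kappa\frac{|x|}{r^2}\,g\sqrt{b_s}\right]\theta_s^\kappa\dd\mu .
\]
\end{lemma}

\begin{proof}
For any $C^1$ vector field $X$, antisymmetry in $i,j$ and the symmetry of $D^2u$ give $\sum_{i,j}\int P_j\cdot\partial_i(\bar P_jX_i-\bar P_iX_j)\dd\mu=0$. Take $X=Fx$, where $F=\Phi\theta_s^\kappa$ and $\Phi=K(x/r)$. With $T=(P\cdot\bar P)I-P^T\bar P$, this reads
\begin{equation}\label{eq:identity}
\int\Big\{2(P\cdot\bar P)F+x\cdot T\nabla F+F\big[P\cdot(x\cdot\nabla)\bar P-Px\cdot\Div\bar P\big]\Big\}\dd\mu=0 .
\end{equation}
We estimate the integrand at a point $x$, writing $q=q(x,x)=s^2g^2$ and $Q=P(x)-P(x')$. By~\eqref{eq:q}, $P\cdot\bar P=1-q/2$ and $|P-\bar P|^2+V=q$. From
\[
\partial_i\bar P(x)=\frac1{w(x)}\int\partial_iK_s(x-x')\big(P(x')-\bar P(x)\big)\dd\mu(x')
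\]
and $P(x)\cdot(P(x')-\bar P(x))=\frac12(q-|Q|^2)$ we get
\begin{equation}\label{eq:DP}
|\partial_i\bar P|\le3g,\qquad |P\cdot\partial_i\bar P|\le3sg^2 .
\end{equation}
Next, by~\eqref{eq:curl},
\[
(T\nabla w)_i=\int\big[(\bar P(x)\cdot Q)\,\partial_iK_s(x-x')-Q_i\cdot\bar P(x)\nabla K_s(x-x')\big]\dd\mu(x').
\]
Here $|\bar P(x)\cdot Q|\le\frac12|Q|^2+\sqrt q\,|Q|$. Since $K$ is radial, we also have, with $z=x-x'$,
\[
|\bar P(x)\nabla K_s(z)|\le3s^{-1}K_s(z)\big(|P(x')\hat z|+|Q|+\sqrt q\big).
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:Tw}
|T\nabla\theta_s^\kappa|\le C\kappa\,\theta_s^\kappa\big(sg^2+g\sqrt{b_s}\big).
\end{equation}
Finally, with $t=|x|/r$,
\begin{align*}
-Px\cdot\bar P\nabla\Phi&=t|K'(t)|\,P\hat x\cdot\bar P\hat x\ge t\Phi\big(\tfrac34|P\hat x|^2-3q\big),\\
\Phi\,|Px\cdot\Div\bar P|&\le t\Phi\big(\tfrac14|P\hat x|^2+Cr^2g^2\big),\\
|(P\cdot\bar P-1)(2\Phi+x\cdot\nabla\Phi)|&\le C(1+t)\Phi q .
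\end{align*}
Insert these bounds, \eqref{eq:DP} and~\eqref{eq:Tw} in~\eqref{eq:identity}. Since $r^3M_\kappa'(r)=-\int(2\Phi+x\cdot\nabla\Phi)\theta_s^\kappa\dd\mu$ and $s\le r$, the assertion follows.
\end{proof}

The error term containing $g^2$ can be summed over all scales, because
\begin{equation}\label{eq:sum}
\int_s^tK(x/r)\Big(\frac{|x|}r+\frac{s^2}{r^2}\Big)\frac{\dd r}r\le2e^{-|x|/t}.
\end{equation}
In particular, for $\kappa=0$ there is a function $e_s\ge0$ such that
\begin{equation}\label{eq:mono0}
r\partial_r\theta_r(0)\ge\tfrac12\sigma_r(0)-e_s(r)\quad\text{for }r\ge s,\qquad \int_s^te_s(r)\frac{\dd r}r\le CE_0(t).
\end{equation}

\section{Decay of the density}\label{sec:density}

\subsection{Bounded data}

\begin{prop}\label{prop:step}
For $\bar x\in\frac32B$ and $h>0$ set
\[
\Theta=\max\{\theta_r(y):\ |y-\bar x|\le h,\ h^8\le r\le h\},\qquad \omega=h+\osc(f,B_{2h}(\bar x)).
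\]
If $h$ is small, then $\theta_{h^8}(\bar x)\le\frac18\Theta+C\omega$.
\end{prop}

\begin{proof}
Take $\bar x=0$. We may assume $\Theta\ge\omega\ge h$, so that errors $O(h^\infty)$ can be absorbed. Let $N\ge N_0$ be a constant to be chosen, and $\tau=(\log N)^{-1/4}$. The constants $C$ below do not depend on $N$. For $s\in I=[h^8,h^5]$ put $R_s=\sqrt{s/\omega}$ and $r_s=R_s/N$. Since $h\le\omega\le C_*$, for small $h$ we have $h^5\le r_s\le R_s\le h^2$, and $R_s$ is admissible for $s$ at every center $y\in B_h$. For all these $s$ and $y$, \eqref{eq:E} gives
\begin{equation}\label{eq:Esmall}
E_0(r_s)\le C\tau^2\Theta .
\end{equation}

\emph{Step 1: a square function bound.} Integrating~\eqref{eq:mono0} with $s=h^8$, we get
\begin{equation}\label{eq:step1}
\theta_{h^8}(y)+\frac12\int_{h^8}^t\sigma_r(y)\frac{\dd r}r\le\theta_t(y)+C\tau^2\Theta\qquad(y\in B_h,\ t\in I).
\end{equation}
We claim that
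\begin{equation}\label{eq:square}
\int_I\theta_s(y)b_s(y)\frac{\dd s}s\le C\Theta\qquad(y\in B_h).
\end{equation}
With $z=x-y$, the left-hand side equals
\[
\int\frac{|P(x)\hat z|^2}{|z|^2}\int_{|z|/h^5}^{|z|/h^8}tK(t)\dd t\dd\mu(x),
\]
and $\int_I\sigma_s(y)\dd s/s$ is the same expression with $t^2K(t)$ in place of $tK(t)$. If $|z|\ge h^8$, the inner interval either lies in $[\frac12,\infty[$ or contains $[\frac12,1]$, so the first inner integral is at most $C$ times the second. The points with $|z|<h^8$ contribute at most $h^{-16}\mu(B_{h^8}(y))\le C\Theta$. Thus~\eqref{eq:square} follows from~\eqref{eq:step1}.

\emph{Step 2: choice of the scale.} Let
\[
S(s)=\int_{h^8}^{h^2}\int_{B_h}\frac{|x|}{r^3}K(x/r)\,\theta_sb_s\dd\mu\frac{\dd r}r .
\]
By~\eqref{eq:square} and $tK(t)\le CK(t/2)$,
\[
\int_IS(s)\frac{\dd s}s\le C\Theta\int_{h^8}^{h^2}\theta_{2r}(0)\frac{\dd r}r\le C\Theta^2|\log h| .
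\]
As $\int_I\dd s/s=3|\log h|$, we can fix $s\in I$ with $S(s)\le C\Theta^2$.

\emph{Step 3: conclusion.} Integrate Lemma~\ref{lem:mono}, with this $s$ and $\kappa=1$, against $\dd r/r$ from $s$ to $r_s$. The region $|x|\ge h$ contributes $O(h^\infty)$, and $\theta_s\le\Theta$ on $B_h$. By~\eqref{eq:sum}, the Cauchy--Schwarz inequality and~\eqref{eq:Esmall},
\begin{align*}
M_1(s)&\le M_1(r_s)+C\Theta E_0(r_s)+C\big(\Theta E_0(r_s)S(s)\big)^{1/2}+O(h^\infty)\\
&\le N^2M_1(R_s)+C\tau\Theta^2 .
\end{align*}
By~\eqref{eq:fid}, $M_1(R_s)\le C\omega\Theta(1+s\Theta)$. For small $h$ we have $N^2\omega s\le\tau$, so~\eqref{eq:lower} yields $\theta_s(0)^2\le C\tau\Theta^2+CN^2\omega\Theta$. Using~\eqref{eq:step1} with $t=s$,
\[
\theta_{h^8}(0)\le C\sqrt\tau\,\Theta+CN\sqrt{\omega\Theta}.
\]
It remains to fix $N$ with $C\sqrt\tau\le\frac1{16}$ and to apply Young's inequality.
\end{proof}

\begin{cor}\label{cor:density}
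We have $\theta_s(y)\le C_*$ for all $y\in B$ and $s>0$, and
\[
\Theta_0:=\limsup_{(y,s)\to(x_0,0)}\theta_s(y)\le C\osc f(x_0).
\]
\end{cor}

\begin{proof}
Fix a small $s_*$. Note that $\theta_r\le4\theta_{2s}$ for $s\le r\le2s$. So, for $y\in\frac32B$ and $s\le s_*$, Proposition~\ref{prop:step} provides $(y',s')$ with
\[
s'\ge2s,\qquad |y'-y|\le s^{1/8},\qquad \theta_s(y)\le\tfrac12\theta_{s'}(y')+C_* .
\]
Start from $y\in B$ and iterate until the scale exceeds $s_*$. The scales grow at least geometrically, so the total displacement is at most $13s_*^{1/8}$ and the points stay in $\frac32B$. At the last scale the density is at most $s_*^{-2}\mu(\bR^3)$. This proves the first claim. Hence $\Theta_0$ is finite, and the proposition gives $\Theta_0\le\frac18\Theta_0+C\osc f(x_0)$.
\end{proof}

\subsection{H\"older continuous data}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may suppose $f\in C^{0,\beta}(4B)^n$. Take a center $0\in\frac12B$ and a small $s$. Then $R=s^{1/2-\beta/20}$ is admissible, and $M_1(R)\le C_*s^{\beta/10}$ by~\eqref{eq:fid} and Corollary~\ref{cor:density}. Put $\vartheta=\kappa_0\beta/20$, $M=M_{\kappa_0}$ and $E=E_{\kappa_0}$. By H\"older's inequality,
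\[
M(R)\le M_0(R)^{1-\kappa_0}M_1(R)^{\kappa_0}\le C_*s^{2\vartheta}.
\]
We claim that $M(s)\le C_*s^\vartheta$, and may assume $M(s)\ge s$. Let $r$ maximize $t^\vartheta M(t)$ on $[s,R]$. Then $M(r)\ge s^\vartheta M(s)\ge s^2$, and $M\le M(r)$ on $[r,R]$.

Suppose $r\le R/N$ with $N\ge N_0$, and let $\tau=(\log N)^{-1/4}$. By~\eqref{eq:E}, $E(r)\le C\tau^2M(r)$ for small $s$. Since $(1+t)^2K(t)=e^{-t}$, Lemma~\ref{lem:mono} gives
\[
rM'(r)\ge-CE(r)-C\big(E(r)M(r)\big)^{1/2}\ge-C\tau M(r).
\]
But $rM'(r)\le-\vartheta M(r)$ by maximality. Fixing $N$ with $C\tau<\vartheta$, we conclude that $r>R/N$. Hence $M(s)\le s^{-\vartheta}M(r)\le s^{-\vartheta}N^2M(R)\le C_*s^\vartheta$, as claimed.

By~\eqref{eq:poincare} and~\eqref{eq:lower}, $\fint_{B_s}|u-u_{B_s}|\le C\theta_s(0)\le C_*s^{\vartheta/2}$, uniformly in the center. Campanato's characterization of H\"older spaces gives the assertion with $\gamma=\kappa_0/40$.
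\end{proof}

\section{From the density to the oscillation}\label{sec:osc}

Corollary~\ref{cor:density} bounds only the mean oscillation of $u$, and the means could still drift as the scale decreases. To exclude this, we approach each point through a chain of convex sets on which $\mu$ is controlled by its radial part.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take as center a Lebesgue point $0\in\frac14B$ of $u$. Write $\theta(r)=\theta_r(0)$, $r_j=2^{-j}$, $\eps_j=\eps(r_j)$ and
\[
v_j=\int_{r_j}^{2r_j}\big(|r\theta'(r)|+\sigma_r(0)\big)\frac{\dd r}r .
\]
Below, $J$ is a large integer, and $o(1)$ tends to $0$ as $J\to\infty$, uniformly in the center.

\emph{Step 1: the sum of the $v_j$.} For small $s$, $R=s^{2/3}$ is admissible. By~\eqref{eq:E} and Corollary~\ref{cor:density}, $E_0(s^{3/4})\le C_*|\log s|^{-1/2}$. Split $]0,r_J]$ into consecutive intervals of the form $]s,s^{3/4}]$ and apply~\eqref{eq:mono0} on each. The numbers $|\log s|^{-1/2}$ form a geometric sequence. Hence $r\theta'+e\ge\frac12\sigma_r(0)$ for a function $e\ge0$ with $\int_0^{r_J}e\dd r/r=o(1)$. Then $|r\theta'|+\sigma_r(0)\le3r\theta'+4e$, and so
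\begin{equation}\label{eq:v}
\sum_{j>J}v_j\le3\theta(r_J)+o(1).
\end{equation}

\emph{Step 2: the sum of the excesses.} Let $j$ be large and let $L$ be an integer with $\log_2N_0\le L\le j/3$. Then $R=2^Lr_j\le r_j^{2/3}$ is admissible for $r_j$, and~\eqref{eq:eps} gives
\[
\theta(r_j)\,\eps_j\le C_1L^{-1/2}\Big(\theta(r_j)+\sum_{0\le i<L}v_{j-i}+r_j\Big),
\]
where the term $r_j$ accounts for the error $O(r_j^\infty)$. If $\eps_j>0$, let $L$ be the least power of $2$ with $L\ge(2C_1/\eps_j)^2$. Since $\eps_j\le C$, enlarging $C_1$ ensures $L\ge\log_2N_0$, and we have $\eps_j\le CL^{-1/2}$. If $L>j/3$, then $\eps_j\le Cj^{-1/2}$. Otherwise the last display shows that $\theta(r_j)\le\sum_{i<L}v_{j-i}+r_j$. In all cases
\[
\theta(r_j)\eps_j^3\le C\sum_{L=2^l\le j/3}L^{-3/2}\sum_{0\le i<L}v_{j-i}+C_*j^{-3/2}.
\]
Summing over $j$ and using~\eqref{eq:v},
\begin{equation}\label{eq:eps3}
\sum_{j\ge2J}\theta(r_j)\eps_j^3\le C\theta(r_J)+o(1).
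\end{equation}

\emph{Step 3: the chain.} Let $A^j$ attain the minimum in~\eqref{eq:excess} for $s=r_j$. By~\eqref{eq:elliptic} and $\eps_{j+1}\le8\eps_j$, we have $|A^j-A^{j+1}|^2\le C\eps_j$. Let $\nu_j\in\bS^2$ maximize $|A^j\nu|$, so that $|A^j\nu_j|\ge1/\sqrt3$, and choose the signs so that $\nu_j\cdot\nu_{j+1}\ge0$. Put $p_j=\frac12r_j\nu_j$, and let $a_j$ be the mean of $u$ on $B_{r_j/40}(p_j)$. We claim that, for large $j$,
\begin{equation}\label{eq:chain}
|a_j-a_{j+1}|\le C\big(v_j+\theta(r_j)\eps_j^3\big)+C_*r_j .
\end{equation}
If $|A^j-A^{j+1}|>\frac1{20}$, then $\eps_j\ge c$, and~\eqref{eq:chain} follows from~\eqref{eq:poincare} on $B_{r_j}$.

Otherwise $|A^j\nu_{j+1}|\ge\frac12$. Also $A^j\nu_j\cdot A^j\nu_{j+1}\ge0$, since $\nu_j$ is an eigenvector of $(A^j)^TA^j$. At $x=(1-t)p_j+tp_{j+1}$, $0\le t\le1$, we thus have
\[
|A^jx|^2\ge r_j^2\Big(\frac{(1-t)^2}{16}+\frac{t^2}{64}\Big)\ge\frac{r_j^2}{80}.
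\]
For $l=0,\dots,9$, let $U_l\subset B_{r_j}$ be the open neighborhood of radius $(1+\frac l9)\frac{r_j}{40}$ of the segment $[p_j,p_{j+1}]$. On $U_9$ we have $|x|\ge|A^jx|\ge r_j/20$. With $W=D\varrho(A^j)$, so that $d(A^j,W)=0$, inequality~\eqref{eq:elliptic2} then gives
\[
1\le C|P\hat x|^2+C\,d(P,W)\quad\text{on }U_9,\qquad\text{while}\quad\int_{U_9}|P\hat x|^2\dd\mu\le Cr_j^2v_j .
\]
Let $\eta\in C_c^1(U_{l+1};[0,1])$ be equal to $1$ on $U_l$, with $|\nabla\eta|\le C/r_j$. By~\eqref{eq:EL}, \eqref{eq:poincare} and the boundedness of $Z$,
\[
\int\eta\,d(P,W)\dd\mu=-\int(u-u_{U_{l+1}})\cdot\big(\eta H+(Z-W)\nabla\eta\big)\le C\big(\|H\|_{L^3(B_{r_j})}+\eps_j^{1/3}\big)\mu(U_{l+1}).
\]
By Corollary~\ref{cor:density}, $u$ has bounded mean oscillation in $B$. The John--Nirenberg inequality gives $H\in L^6(\frac12B)^n$, whence $\|H\|_{L^3(B_{r_j})}\le C_*r_j^{1/2}\le1$ for large $j$. We have shown that
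\[
\mu(U_l)\le Cr_j^2v_j+C\big(C_*r_j^{1/2}+\eps_j^{1/3}\big)\mu(U_{l+1}).
\]
Nine iterations, with $\mu(U_9)\le Cr_j^2\theta(r_j)$, bound $r_j^{-2}\mu(U_0)$ by the right-hand side of~\eqref{eq:chain}. The convex set $U_0$ contains the balls defining $a_j$ and $a_{j+1}$, so~\eqref{eq:chain} follows from~\eqref{eq:poincare}.

\emph{Step 4: conclusion.} As the center is a Lebesgue point, $a_j\to u(0)$. By~\eqref{eq:v}, \eqref{eq:eps3} and~\eqref{eq:chain}, $|u(0)-a_{2J}|\le C\theta(r_J)+o(1)$. If the center lies in $B_{r_{2J}}(x_0)$, then by~\eqref{eq:poincare} $a_{2J}$ differs from the mean of $u$ on $B_{2r_{2J}}(x_0)$ by at most $C\theta_{2r_{2J}}(x_0)$. Therefore
\[
\osc\big(u,B_{r_{2J}}(x_0)\big)\le C\sup_{|y-x_0|<r_{2J}}\theta_{r_J}(y)+C\theta_{2r_{2J}}(x_0)+o(1).
\]
Letting $J\to\infty$, we obtain $\osc u(x_0)\le C\Theta_0\le C\osc f(x_0)$.
\end{proof}

\section{Singular minimizers}\label{sec:counter}

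We now prove Theorem~\ref{thm:counter}; the notation of the previous three sections is no longer in use. We follow the strategy of \v Sver\'ak and Yan~\cite{SY} for integrands of quadratic growth: prescribe a homogeneous map and a divergence-free stress, and then find a convex integrand that links them. For $m=3$ we use their map. For $m=4$ we use the Hopf map, which also underlies the cone of Lawson and Osserman~\cite{LO}.

\subsection{The norm}
Let
\[
Y(x)=\sqrt{\tfrac32}\,\big(x\otimes x-\tfrac13|x|^2I\big)\quad(m=3),\qquad Y(z_1,z_2)=\big(|z_1|^2-|z_2|^2,\,2z_1\bar z_2\big)\quad(m=4).
\]
Here $\bR^5$ is identified with the traceless symmetric matrices, and $\bR^4$ with $\mathbb C^2$. In both cases $Y$ is a harmonic quadratic map, $|Y(x)|=|x|^2$, and for unit vectors $\nu,\nu'$ with $t=\nu\cdot\nu'$,
\begin{equation}\label{eq:Y}
0\le1-Y(\nu)\cdot Y(\nu')\le\tfrac m2(1-t^2).
\end{equation}
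Indeed, $Y(\nu)\cdot Y(\nu')$ equals $\frac32t^2-\frac12$ if $m=3$, and $2|\langle\nu,\nu'\rangle_{\mathbb C}|^2-1$ if $m=4$.

Put $a(\nu)=Y(\nu)\otimes\nu$, and let $b(\nu)=DY(\nu)-2a(\nu)$ be the tangential gradient of $Y$ on the sphere. Differentiating $|Y|^2=|x|^4$ and polarizing, we find
\begin{equation}\label{eq:products}
a(\nu)\cdot a(\nu')=t\,Y(\nu)\cdot Y(\nu'),\qquad a(\nu)\cdot DY(\nu')=2t,\qquad DY(\nu)\cdot DY(\nu')=(2m+4)t .
\end{equation}
In particular $|a|=1$, $a\cdot b=0$ and $|b|^2=2m$.

Let $\Gamma=O(3)$ if $m=3$, and let $\Gamma$ be generated by $U(2)$ and complex conjugation if $m=4$. The group $\Gamma$ is transitive on the sphere, and $Y(Ox)=\tilde OY(x)$ for an orthogonal representation $O\mapsto\tilde O$. It acts on matrices by $A\mapsto\tilde OAO^T$. The element $-I$ acts as $A\mapsto-A$, and $a,b$ are equivariant.

The matrices fixed by the stabilizer of $\nu$ are exactly the linear combinations of $a(\nu)$ and $b(\nu)$. Indeed, the stabilizer is a copy of $O(2)$. If $\pi_l$ denotes its planar representation of frequency $l$, then $\bR^m$ and $\bR^n$ split as $1\oplus\pi_1$ and $1\oplus\pi_1\oplus\pi_2$ for $m=3$, and as $1\oplus\det\oplus\,\pi_1$ and $1\oplus\pi_1$ for $m=4$. In either case the equivariant linear maps form a plane.

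Define
\[
P(\nu)=\alpha a(\nu)+b(\nu),\qquad W(\nu)=\frac{2m\,a(\nu)+(m-1)b(\nu)}{2m(\alpha+m-1)} .
\]

\begin{lemma}\label{lem:norm}
If $\frac{3-m}2<\alpha<1$, there is a $\Gamma$-invariant elliptic norm $\varrho$, smooth away from $0$, with $\varrho(P(\nu))=1$ and $D\varrho(P(\nu))=W(\nu)$ for all $\nu\in\bS^{m-1}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:products},
\[
W(\nu)\cdot P(\nu')=t\Big[1+\frac{2-\alpha}{m(\alpha+m-1)}\big(1-Y(\nu)\cdot Y(\nu')\big)\Big].
\]
This is nonpositive for $t\le0$. For $t\ge0$, by~\eqref{eq:Y}, it is at most $t+\varsigma t(1-t^2)\le1-(1-2\varsigma)(1-t)$, where $\varsigma=\frac{2-\alpha}{2(\alpha+m-1)}<\frac12$. Hence
\begin{equation}\label{eq:support}
W(\nu)\cdot P(\nu)=1,\qquad W(\nu)\cdot P(\nu')\le1-c|\nu-\nu'|^2 .
\end{equation}
Along any curve on the sphere it follows that $W\cdot\dot P=\dot W\cdot P=0$ and $\dot W\cdot\dot P\ge2c|\dot\nu|^2$. In particular $P$ is an embedding. Call its image $\Sigma$, and let $\Sigma_\delta$ be the open $\delta$-neighborhood of $\Sigma$. What remains is a convex extension argument of a known type (cf.~\cite{Ghomi,SY}), which we include.

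For $A$ near $\Sigma$, with nearest point $P(\nu_A)$, let $F_1(A)=W(\nu_A)\cdot A-1+C_0\dist(A,\Sigma)^2$. On $\Sigma$ we have $F_1=0$ and $DF_1=W$, and $D^2F_1$ is positive definite on tangent vectors. Take $C_0$ large. Then both $F_1$ and $\tilde F=F_1+\dist(\cdot,\Sigma)^2$ have uniformly positive Hessians on some $\Sigma_{\delta_0}$. For small $\delta,\eps>0$ put
\[
F_2(A)=\max_{A'\in\overline{\Sigma_\delta}}\Big\{\tilde F(A')+D\tilde F(A')\cdot(A-A')+\eps|A-A'|^2\Big\}-\frac{\delta^2}2 .
\]
If $A\in\Sigma$, the expression in braces is nonpositive. For $|A-A'|<\delta_0$ this follows from the Hessian bound, and for $|A-A'|\ge\delta_0$ from~\eqref{eq:support} and continuity. So $F_2$ is strongly convex, $F_2\le F_1-\delta^2/2$ on $\Sigma$, and $F_2\ge F_1+\delta^2/2$ on $\partial\Sigma_\delta$. After mollification, $F_2$ is smooth and these inequalities hold with $\delta^2/3$.

Let $\chi$ be smooth and convex with $\chi(t)=|t|$ for $|t|\ge\delta^2/4$. Set $F=\frac12(F_1+F_2+\chi(F_1-F_2))$ in $\Sigma_\delta$, and $F=F_2$ elsewhere. Then $F$ is smooth and strongly convex, and $F=0$, $DF=W$ on $\Sigma$. Averaging over $\Gamma$ preserves these properties and makes $F$ even, so that $F(0)<0$. Thus $\{F\le0\}$ is a symmetric convex body with smooth, positively curved boundary. Its gauge is the required norm, since $W\cdot P=1$.
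\end{proof}

\subsection{The minimizer}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $\varrho$ from Lemma~\ref{lem:norm}. The function $h(\xi)=\varrho(\xi a(\nu)+b(\nu))$ does not depend on $\nu$. It is smooth, with $h''>0$, $h(\alpha)=1$ and $h'(\alpha)=1/(\alpha+m-1)$. The matrix $D\varrho(\xi a+b)$ is fixed by the stabilizer of $\nu$, so by Euler's identity
\[
D\varrho(\xi a+b)=h'(\xi)\,a+\frac{h(\xi)-\xi h'(\xi)}{2m}\,b .
\]
Let $r=|x|$ and $u=\varphi(r)Y(\hat x)$ with $\varphi>0$. Then $Du=\frac\varphi r(\xi a+b)$, where $\xi=r\varphi'/\varphi$. The spherical Laplacian of $Y$ is $-2mY$, so $Z=D\varrho(Du)$ satisfies
\[
r\Div Z=\big(h''(\xi)\,r\xi'+G(\xi)\big)Y(\hat x),\qquad G(\xi)=(m-1+\xi)h'(\xi)-h(\xi).
\]
With $y=r\varphi$, and a dot for the derivative in $\log r$, the equation $u=\Div Z$ becomes
\[
\dot y=(1+\xi)y,\qquad h''(\xi)\dot\xi=y-G(\xi).
\]
We have $G(\alpha)=0$ and $G'=(m-1+\xi)h''$. So $(y,\xi)=(0,\alpha)$ is a saddle, with eigenvalues $1+\alpha>0$ and $-(m-1+\alpha)<0$, and its stable manifold lies in $\{y=0\}$. One branch of its unstable manifold has $y>0$ and converges exponentially to the saddle as $\log r\to-\infty$. It gives a solution $\varphi=(c+o(1))r^\alpha$, $c>0$, for small $r$.

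Keep this solution near $0$. Extend it to a smooth positive function on $]0,\frac12[$ that equals $\exp(-1/(\frac12-r))$ near $\frac12$, and then by zero. For $r$ slightly below $\frac12$,
\[
Z=D\varrho\big(-a+r^{-1}(\tfrac12-r)^2\,b\big).
\]
Define $Z$ for $r\ge\frac12$ by this formula, multiplied by a cut-off in $C_c^\infty(B_1;[0,1])$ equal to $1$ near $\overline{B_{1/2}}$. Then $u$ and $Z$ are smooth away from $0$, $u\in W^{1,1}\cap L^2$, $Z$ takes values in $\cB$, and $Z\cdot Du=\varrho(Du)$. As $Z$ is bounded, its distributional divergence is the pointwise one. Hence $f=u-\Div Z$ belongs to $C_c^\infty(B_1)^n$ and vanishes near $0$.

Mollifying $Z$ shows that $\cR(v)\ge-\int v\cdot\Div Z$ for all $v\in L^2(B_1)^n$. For $v=u$ equality holds, by integration by parts outside a small ball, since $m-1+\alpha>0$. So $f-u\in\partial\cR(u)$, and $u$ solves~\eqref{eq:ROF}.
\end{proof}

\section{Conclusion and comments}

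For planar and volumetric signals with any number of channels, denoising with an elliptic total variation creates no discontinuity at any point. In dimension four this is false, and the bounded example with $\alpha=0$ shows that jump inclusion can hold while continuity fails. Theorem~\ref{thm:main} also shows that, for $m\le3$ and under \ref{H1}--\ref{H2}, the local boundedness of $u$ assumed in~\cite[Theorem~3.1]{CL} follows from that of $f$, with no need for the projection conditions of~\cite[Section~5]{CL}.

Several questions are not answered here. The norm in Theorem~\ref{thm:counter} is built for the purpose, and we do not know whether the Frobenius norm preserves continuity when $m\ge4$. For that norm, we have not determined the best values of $C$ and $\gamma$ in Theorem~\ref{thm:main}. Finally, the Nuclear and Spectral norms are not elliptic, and our proof, which uses both inequalities in~\eqref{eq:elliptic}, does not cover them.

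\begin{thebibliography}{99}
\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.
\bibitem{BFMT} M.~Bildhauer, M.~Fuchs, J.~M\"uller, and C.~Tietz, \emph{On the solvability in Sobolev spaces and related regularity results for a variant of the TV-image recovery model: the vector-valued case}, arXiv:1803.09983.
\bibitem{Campanato} S.~Campanato, \emph{H\"older continuity of the solutions of some non-linear elliptic systems}, Adv. Math., 48 (1983).
\bibitem{CCN07} V.~Caselles, A.~Chambolle, and M.~Novaga, \emph{The discontinuity set of solutions of the TV denoising problem and some extensions}, Multiscale Model. Simul., 6 (2007), pp.~879--894.
\bibitem{CCN11} V.~Caselles, A.~Chambolle, and M.~Novaga, \emph{Regularity for solutions of the total variation denoising problem}, Rev. Mat. Iberoam., 27 (2011), pp.~233--252.
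\bibitem{CL} A.~Chambolle and M.~{\L}asica, \emph{Inclusion and estimates for the jumps of minimizers in variational denoising}, arXiv:2312.01900.
\bibitem{FCS} D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math., 33 (1980).
\bibitem{Ghomi} M.~Ghomi, \emph{Strictly convex submanifolds and hypersurfaces of positive curvature}, J. Differential Geom., 57 (2001).
\bibitem{GLM} L.~Giacomelli, M.~{\L}asica, and S.~Moll, \emph{Regular 1-harmonic flow}, Calc. Var. Partial Differential Equations, 58 (2019).
\bibitem{GL} Z.~Grochulska and M.~{\L}asica, \emph{Local estimates for vectorial Rudin--Osher--Fatemi type problems in one dimension}, ESAIM Control Optim. Calc. Var., 30 (2024), article~8.
\bibitem{LO} H.~B. Lawson and R.~Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math., 139 (1977).
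\bibitem{Mercier} G.~Mercier, \emph{Continuity results for TV-minimizers}, Indiana Univ. Math. J., 67 (2018); arXiv:1605.09655.
\bibitem{Porretta} A.~Porretta, \emph{On the regularity of the total variation minimizers}, Commun. Contemp. Math., 23 (2021).
\bibitem{ROF} L.~Rudin, S.~Osher, and E.~Fatemi, \emph{Nonlinear total variation based noise removal algorithms}, Phys. D, 60 (1992).
\bibitem{Simon} L.~Simon, \emph{Existence of surfaces minimizing the Willmore functional}, Comm. Anal. Geom., 1 (1993).
\bibitem{SY} V.~\v Sver\'ak and X.~Yan, \emph{Non-Lipschitz minimizers of smooth uniformly convex functionals}, Proc. Natl. Acad. Sci. USA, 99 (2002).
\bibitem{Valkonen} T.~Valkonen, \emph{The jump set under geometric regularization. Part 1: Basic technique and first-order denoising}, SIAM J. Math. Anal., 47 (2015).
\end{thebibliography}

\end{document}
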